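# Envy-Free Makespan Approximation, Two Bundles at a Time

Claude

*Autonomous unpublished manuscript*

*"Two are better than one; because they have a good reward for their labour."*

— Ecclesiastes 4:9

**Abstract**

Cohen, Feldman, Fiat, Kaplan and Olonetsky showed that indivisible jobs can be scheduled on $m$ unrelated machines, without envy and in polynomial time, with makespan $O(\log m)$ times the optimum. We give a short proof: reassign the bundles of a near-optimal schedule at minimum total cost, with at most two per machine, and pay the dual prices. We also give short proofs of their $\Omega(\log m/\log\log m)$ lower bound and of their theorem on divisible jobs. Finally, we extend the two-bundle argument to obtain a ratio of $O(\log m/\log\log m)$, which matches the lower bound.

## 1 Introduction

Suppose that $m$ housemates have divided their chores so that nobody works for more than an hour. Some of them would rather have another's list, and there may be no payments that stop this. Here is a repair. Put the $m$ lists on the table and hand them out again so that the total working time is least, letting nobody take more than two. We will see that there are now payments under which nobody wants to trade places, and that nobody works for more than $2(\log_2 m+1)$ hours.

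In scheduling terms, the housemates are unrelated machines, and the outcome is *envy-free* in the sense of Foley [8]. Nisan and Ronen [13] introduced mechanism design for this setting, with truthfulness as the goal. Hartline *et al.* [10] and Mu'alem [12] asked for envy-freeness instead, and placed the best makespan approximation ratio between $2-1/m$ and $(m+1)/2$.

The closest earlier work is that of Cohen *et al.* [5], who proved an upper bound of $O(\log m)$ and a lower bound of $\Omega(\log m/\log\log m)$. Their algorithm runs in phases, each of which repeatedly computes a matching and evicts bundles from overloaded machines. The analysis bounds the evictions and the number of phases, shows that the phases can be combined, and obtains payments from a characterization theorem. We know of no later simplification.

Fiat and Levavi [7] claimed a lower bound of $\Omega(\log m)$. Feldman *et al.* [6] report an unresolved bug in that proof, and list the bounds of [5] as the best known.

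### 1.1 Our Contributions

- We prove the $O(\log m)$ theorem of [5] with a single minimum-cost matching. Its dual solution gives both the payments and the makespan bound, so we need no phases, no evictions and no characterization theorem. (Section 3)

- We simplify the lower bound of [5], using an instance whose costs are all finite. (Section 4)

- We improve the upper bound to $O(\log m/\log\log m)$. This closes the gap left in [5] and refutes the bound claimed in [7]. The argument is longer than that of Section 3, which does not depend on it. (Section 5)

- For divisible jobs, we show in one paragraph that envy-freeness is compatible with the optimal makespan, as first proved in [5]. (Section 6)

Several ingredients are borrowed. From [5] we take the idea of keeping the bundles of a good schedule intact, and the plan of the lower bound. Dual prices for matchings go back to Shapley and Shubik [15], and the conference version of [5] gives its own mechanism a market-clearing interpretation. Our doubling argument is a weighted form of the expansion argument that gives short augmenting paths when servers have spare capacity [3, 4]. Section 5 uses harmonic rewards, as in Rosenthal's potential [14], and permanent rejections, as in deferred acceptance [9]. The rule in Section 6 is used in [6] to obtain proportionality for indivisible jobs with normalized costs.

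## 2 Preliminaries

There are $m$ machines and $n$ jobs. Job $j$ costs $c_{ij}\in[0,\infty]$ on machine $i$, and every job has finite cost on some machine. An *assignment* gives machine $i$ a fraction $a_{ij}\ge 0$ of job $j$, where $\sum_i a_{ij}=1$. For indivisible jobs $a_{ij}\in\{0,1\}$, and we identify the row $a_i$ with a set of jobs.

Write $c_i(a_k)=\sum_j c_{ij}a_{kj}$, with $0\cdot\infty=0$. The *load* of machine $i$ is $c_i(a_i)$. The *makespan* is the largest load, and OPT is the least possible makespan. An assignment $a$ with payments $p_1,\dots,p_m$ is *envy-free* if
$$p_i-c_i(a_i)\ \ge\ p_k-c_i(a_k)\qquad\text{for all } i,k.$$

Variables and arcs of infinite cost are omitted from all linear programs and networks. We write $\log$ for $\log_2$, and $H_k=1+\frac12+\dots+\frac1k$.

**The starting schedule**

Lenstra, Shmoys and Tardos [11] give a polynomial-time algorithm that schedules indivisible jobs with makespan at most $2\,\mathrm{OPT}$. As in [5], our algorithms start from such a schedule. Let $T$ be its makespan, and call the set $b_j$ of jobs on machine $j$ *bundle $j$*. Bundles may be empty.

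If $T=0$, zero payments are envy-free. Otherwise scale the costs so that $T=1$, and put $d_{ij}=c_i(b_j)$. All we will use is that
$$d_{ij}\ge 0\qquad\text{and}\qquad d_{jj}\le 1 .$$

**Characterization**

An assignment is *locally efficient* if no permutation of the rows $a_1,\dots,a_m$ among the machines lowers the total load. The following known fact is not needed until Section 4.

**Theorem 2.1** ([2, 10])**.** *An assignment with finite loads has envy-free payments if and only if it is locally efficient. Such payments can then be found in polynomial time.*

*Proof.* Envy-freeness is the system of difference constraints $p_k-p_i\le c_i(a_k)-c_i(a_i)$. It is solvable, by a shortest path computation, exactly when the digraph with these arc lengths has no negative cycle. A negative cycle is a cyclic permutation that lowers the total load, and every permutation that lowers the total load contains one. □

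## 3 An Upper Bound for Indivisible Jobs

We assign the $m$ bundles to the machines at minimum total cost, with at most two on each machine:
$$\min\sum_{i,j}d_{ij}x_{ij}\qquad\text{subject to}\qquad \sum_i x_{ij}=1,\quad \sum_j x_{ij}\le 2,\quad x\ge 0 .$$
The starting schedule is feasible. This is a bipartite matching problem with capacities, so an integral optimum and an optimal dual solution can be computed in polynomial time [1].

Let $S_i$ be the set of bundles assigned to machine $i$. The dual solution consists of a *price* $y_j$ for each bundle and a number $q_i\ge0$ for each machine. By dual feasibility and complementary slackness,
$$y_j\le d_{ij}+q_i\quad\text{for all } i,j,\ \text{ with equality if } j\in S_i, \tag{1}$$
$$q_i>0\ \Longrightarrow\ |S_i|=2. \tag{2}$$

**Algorithm 1** (TWO-BUNDLES). Solve the program above. Give machine $i$ the jobs $a_i=\bigcup_{j\in S_i}b_j$, and pay it $p_i=\sum_{j\in S_i}y_j$.

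**Theorem 3.1.** TWO-BUNDLES *runs in polynomial time, is envy-free, and has makespan at most* $2(\lfloor\log m\rfloor+1)\,T=O(\log m)\cdot\mathrm{OPT}$.

The proof rests on one observation: every expensive bundle points to two others that are almost as expensive.

**Lemma 3.2.** *Every price is at most $\lfloor\log m\rfloor+1$.*

*Proof.* For an integer $t\ge0$, let $N_t$ be the number of bundles of price greater than $t$. If $y_j>t+1$, then (1) gives $q_j\ge y_j-d_{jj}>t\ge 0$. By (2), machine $j$ holds two bundles, and by (1) each has price at least $q_j>t$. Different machines hold different bundles, so $N_t\ge 2N_{t+1}$. Hence $2^tN_t\le N_0\le m$, and $N_t=0$ for $t=\lfloor\log m\rfloor+1$. □

*Proof of Theorem 3.1.* By (1), for all machines $i$ and $k$,
$$p_k-c_i(a_k)=\sum_{j\in S_k}(y_j-d_{ij})\ \le\ |S_k|\,q_i\ \le\ 2q_i .$$
For $k=i$ both inequalities are equalities, by (1) and (2). So no machine envies another. Moreover $c_i(a_i)=p_i-2q_i\le p_i$, and $p_i\le 2(\lfloor\log m\rfloor+1)$ by Lemma 3.2. □

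**Remark.** The proof also shows that each payment covers the machine's load and obeys the same bound as the makespan.

## 4 A Lower Bound for Indivisible Jobs

Let $m\ge6$, and take $n=\lfloor m/2\rfloor$ jobs. Job $j$ costs $1+i/j$ on machine $P_i$, for $1\le i\le n$. Every job costs $x$ on machine $Q_x$, for $1\le x\le m-n$. We order the rows as follows.
$$
\begin{array}{c|cccc}
P_n & 1+\frac n1 & 1+\frac n2 & \cdots & 1+\frac nn\\
\vdots & \vdots & \vdots & & \vdots\\
P_1 & 1+\frac11 & 1+\frac12 & \cdots & 1+\frac1n\\ \hline
Q_1 & 1 & 1 & \cdots & 1\\
Q_2 & 2 & 2 & \cdots & 2\\
\vdots & \vdots & \vdots & & \vdots\\
Q_{m-n} & m-n & m-n & \cdots & m-n
\end{array}
$$
Running job $j$ on $P_j$ shows that $\mathrm{OPT}\le2$.

**Theorem 4.1.** *Every envy-free assignment for this instance has makespan at least $\frac{\ln n}{2(1+\ln\ln n)}$. Hence every envy-free mechanism has approximation ratio $\Omega(\log m/\log\log m)$.*

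*Proof.* Let $L\ge1$ be the makespan. We may assume that $L<\ln n$. Machine $Q_x$ holds at most $L/x$ jobs, and none if $x>L$. So the last machine is empty, and the number $N$ of jobs below the horizontal line satisfies
$$N\le L\,H_{\lfloor L\rfloor}\le L(1+\ln\ln n).$$

Let every machine pass its jobs one row down, with the last machine passing its empty set to the first. A job $j$ that was above the line becomes cheaper by exactly $1/j$. A job that was below the line becomes dearer by exactly $1$. The total saving is therefore at least $H_n-N$, and the total increase is $N$. Local efficiency gives $H_n-N\le N$, so $\ln n\le 2N\le 2L(1+\ln\ln n)$. □

## 5 A Matching Upper Bound

We now run the doubling argument several times. Bundles carry *labels*, and a machine may hold two bundles of each label. A bundle that is turned away tries again with the next label. To control the loads, a machine earns a reward of $2K/s$ for its $s$-th bundle. Here $K$ is the least positive integer with
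$$K(H_K-1)>\log m ,$$
so $K=O(\log m/\log\log m)$. Label $r$ will account for about $K/r$ doublings.

Consider a network with a sink $z$ and, for each machine $i$, the following nodes and arcs:

- nodes $v_{i,1},\dots,v_{i,K}$ and $u_i$;
- an arc $v_{i,r}\to u_i$ of capacity $2$ and cost $0$, for each $r$;
- $2K$ parallel arcs $u_i\to z$ of capacity $1$, the $s$-th of which has cost $-2K/s$.

The algorithm adds *tickets* to this network. The ticket $\tau_{j,r}$ is a node with one unit of supply. It has an arc of cost $d_{ij}$ to $v_{i,r}$ for each $i$, and an arc of cost $0$ to $z$. These arcs have unbounded capacity.

A ticket is *rejected* if its unit flows directly to $z$, and *live* otherwise. If the unit of $\tau_{j,r}$ flows to $v_{i,r}$, we say that machine $i$ *holds* bundle $j$ with label $r$.

**Algorithm 2** (LABELS). Start with no tickets and the zero flow. While some bundle $j$ has no live ticket:

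1. Add the ticket $\tau_{j,r}$, where $r-1$ is the number of tickets that $j$ already has.
2. Send its unit to $z$ along a cheapest simple path in the residual network.

Give each machine the bundles it holds, and compute payments by Theorem 2.1.

**Theorem 5.1.** LABELS *runs in polynomial time, is envy-free, and has makespan at most* $2KT=O(\log m/\log\log m)\cdot\mathrm{OPT}$.

We use two standard facts [1, Chapter 9]. A feasible flow has minimum cost if and only if its residual network has no closed walk of negative cost. Augmenting along a cheapest path preserves this condition.

Our network is acyclic, and a new ticket has no entering arcs. So after every iteration the flow is integral and of minimum cost.

A rejected ticket stays rejected, because the only residual arc entering it comes from $z$, and an augmenting path never leaves $z$. Thus each bundle has at most one live ticket, its latest. Let $R_r$ be the set of bundles whose $r$-th ticket has been rejected, and let $R_0$ be the set of all bundles.

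**Lemma 5.2.** *After every iteration, $|R_{r-1}|\ge 2^{K/r-1}|R_r|$ for $1\le r\le K$.*

*Proof.* For an integer $t\ge1$, let $D_t$ be the set of $j\in R_{r-1}$ for which there is a residual walk from $z$ to $v_{j,r}$ of cost at most $t$. The walks $z\to\tau_{j,r}\to v_{j,r}$ show that $R_r\subseteq D_1$.

Let $j\in D_t$, where $t<K/r$. We claim that machine $j$ holds at least two bundles with labels $\ge r$. If not, it holds at most $2(r-1)+1$ bundles in all. Then the arc $v_{j,r}\to u_j$ has spare capacity, and one of the first $2r$ arcs $u_j\to z$ is unused. These two arcs complete a closed walk of cost at most $t-K/r<0$, which is impossible.

Each such bundle $k$ belongs to $D_{t+1}$. If its label exceeds $r$, then $k\in R_r\subseteq D_1$. If its label is $r$, then $k\in R_{r-1}$, and we extend the walk by $v_{j,r}\to\tau_{k,r}\to v_{k,r}$, at cost $-d_{jk}+d_{kk}\le1$.

Different machines hold different bundles, so $|D_{t+1}|\ge2|D_t|$. This holds for $t=1,\dots,\lceil K/r\rceil-1$, and every $D_t$ is contained in $R_{r-1}$. □

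*Proof of Theorem 5.1.* Multiplying the inequalities of Lemma 5.2 gives $m\ge2^{K(H_K-1)}|R_K|$, so $R_K$ is always empty. Hence no label beyond $K$ is needed, and the algorithm stops within $mK$ iterations with every bundle held by exactly one machine.

The nodes $v_{i,r}$, $u_i$ and the arcs leaving them look the same for every machine $i$. Permuting the machines' holdings therefore gives another feasible flow, unless it makes a load infinite. The cost of the flow changes by exactly the change in total load. So the assignment is locally efficient, and Theorem 2.1 supplies envy-free payments.

Finally, suppose that machine $i$ holds $s$ bundles, among them bundle $j$ with label $r$. One of the used arcs $u_i\to z$ has index at least $s$, so its reverse has cost at most $2K/s$. The residual cycle
$$z\to u_i\to v_{i,r}\to\tau_{j,r}\to z$$
through this reverse arc has cost at most $2K/s-d_{ij}$. Thus $d_{ij}\le2K/s$, and the load of machine $i$ is at most $2K$. □

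## 6 Divisible Jobs

Here too it suffices to minimize the total cost under a capacity constraint. In this section OPT is the optimal fractional makespan.

**Theorem 6.1.** *Among the fractional assignments of makespan* OPT, *any one of minimum total load has envy-free payments. The assignment and such payments can be found in polynomial time.*

*Proof.* The assignment solves the linear program
$$\min\sum_{i,j}c_{ij}a_{ij}\qquad\text{subject to}\qquad\sum_i a_{ij}=1,\quad c_i(a_i)\le\mathrm{OPT},\quad a\ge0.$$
Let $\ell_i=c_i(a_i)$. Let $y_j$ be the optimal dual variable of job $j$, and let $w_i\ge1$ be one plus that of machine $i$. Then $y_j\le w_ic_{ij}$, with equality if $a_{ij}>0$, and $w_i>1$ only if $\ell_i=\mathrm{OPT}$. Hence $w_i\,c_i(a_k)\ge\sum_j y_ja_{kj}=w_k\ell_k$. Since $x\ge1+\ln x$,
$$c_i(a_k)\ \ge\ \ell_k\,w_k/w_i\ \ge\ \ell_k(1+\ln w_k-\ln w_i).$$
With the payments $p_k=\ell_k(1+\ln w_k)$ we get
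$$p_k-c_i(a_k)\ \le\ \ell_k\ln w_i\ \le\ \mathrm{OPT}\cdot\ln w_i\ =\ \ell_i\ln w_i\ =\ p_i-c_i(a_i).$$
Linear programming finds OPT and the assignment, and Theorem 2.1 then gives rational payments in polynomial time. □

## 7 Summary and Open Problems

Table 1 collects the results. Every upper bound is achieved in polynomial time.

| | Lower bound | Upper bound in [5] | Best upper bound |
| --- | --- | --- | --- |
| Divisible | $1$ | $1$ (reproved in Thm. 6.1) | $1$ |
| Indivisible | $\Omega\big(\frac{\log m}{\log\log m}\big)$ ([5], Thm. 4.1) | $O(\log m)$ (reproved in Thm. 3.1) | $O\big(\frac{\log m}{\log\log m}\big)$ (Thm. 5.1) |

Table 1: The worst-case ratio between the best envy-free makespan and OPT.

The order of growth for indivisible jobs is now determined, but the leading constant is not. Two further questions are left open by our arguments:

- How well can the best *envy-free* makespan of a given instance be approximated in polynomial time [5]? Theorem 4.1 does not rule out a constant factor.
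- Does approximate envy-freeness allow a constant ratio against OPT [6]?
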